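\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage{hyperref}
\setlist{leftmargin=*}
\setlist[enumerate]{label=\textup{(\arabic*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mdim}{\mathrm{mdim}}
\newcommand{\mmdim}{\mathrm{mdim}_{\mathrm{M}}}
\newcommand{\widim}{\mathrm{Widim}}
\newcommand{\ocap}{\mathrm{ocap}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title{Mean dimension of $\mathbb{Z}^k$-actions: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

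\begin{abstract}
Let $X$ be a $\Z^k$-system with the marker property. We give short and
elementary proofs of the three main theorems of Gutman, Lindenstrauss and
Tsukamoto on its mean dimension, the first one with the optimal constant.
\begin{enumerate}
\item If $\mdim(X)<D/2$, then a generic continuous map $X\to[0,1]^D$ induces
an embedding of $X$ into the shift on $([0,1]^D)^{\Z^k}$.
\item For some distance on $X$, the metric mean dimension equals $\mdim(X)$.
\item $\mdim(X)=0$ if and only if $X$ is an inverse limit of finite entropy
systems.
\end{enumerate}
The proofs rest on a Rokhlin lemma without remainder, which follows from one
inequality between inner products. The embedding is then obtained by counting
parameters in a single cube.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Main results}

Mean dimension, introduced by Gromov \cite{Gro} and developed by Lindenstrauss
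and Weiss \cite{LW}, counts the real parameters that an orbit carries per unit
of time. Lindenstrauss \cite{Lin99} used it to solve three problems on
$\Z$-actions, and Gutman, Lindenstrauss and Tsukamoto \cite{GLT} extended his
results to $\Z^k$. The purpose of this paper is to prove their theorems more
simply. The statements below are known; our contribution is the proofs.

Throughout, $k\geq1$ is fixed, and a \textbf{system} is a nonempty compact
metric space $X$ with a continuous action $T$ of $\Z^k$.

\begin{definition}
A set $A\subset X$ is \textbf{$M$-separated} if $A\cap T^nA=\emptyset$ whenever
$0<|n|_\infty<M$. The system has the \textbf{marker property} if for every $M$
there is an open $M$-separated set whose translates cover $X$.
\end{definition}

Free minimal systems and their extensions are examples. For a continuous map
$f:X\to K$ we write
\[ I_f:X\to K^{\Z^k},\qquad I_f(x)=(f(T^nx))_{n\in\Z^k}. \]
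This map intertwines $T$ with the shift.

\subsection*{The first problem}
\textit{Which systems embed into the shift on $([0,1]^D)^{\Z^k}$?}

\begin{theorem}[Cf.\ {\cite[Theorems 1.5 and 7.1]{GLT}}]\label{thm:embedding}
Suppose $X$ has the marker property and $\mdim(X)<D/2$, where $D$ is a positive
integer. Then the maps $f\in C(X,[0,1]^D)$ for which $I_f$ is an embedding form
a dense $G_\delta$ set.
\end{theorem}

In \cite{GLT} an embedding into $([0,1]^{2D})^{\Z^k}$ is obtained when
$\mdim(X)<D/2^{k+1}$. Theorem~\ref{thm:embedding} gives it as soon as
$\mdim(X)<D$. It also contains the embedding theorem of \cite{GLT} for
extensions of aperiodic subshifts (Remark~\ref{rem:symbolic}). The constant
$1/2$ is optimal \cite{LT}.

The optimal constant was first reached through signal analysis, by Gutman and
Tsukamoto \cite{GT} for minimal $\Z$-actions and by Gutman, Qiao and Tsukamoto
\cite{GQT} for $\Z^k$-actions with the marker property. Naryshkin \cite{Nar}
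replaced signal analysis by the uniform Rokhlin property and comparison (URPC),
and thereby treated amenable groups. Gutman and Liu \cite{GL} proved that under
URPC the embeddings are generic. Theorem~\ref{thm:embedding} follows by combining
their result with the theorem that the marker property implies URPC for $\Z^k$
\cite{Niu,Nar}. For $k=1$ there are also proofs by Levin \cite{Lev}, for minimal
systems, and by Shi \cite{Shi}, who needs no markers once mean dimension is
replaced by Meyerovitch's dynamical dimension \cite{Mey}.

\subsection*{The second problem}
\textit{How slowly can the entropy at scale $\varepsilon$ grow as
$\varepsilon\to0$?} For a distance $d$, the rate of growth is the metric mean
dimension $\mmdim(X,d)$, which is never less than $\mdim(X)$ \cite{LW}.

\begin{theorem}[{\cite[Theorem 1.4]{GLT}}]\label{thm:metric}
If $X$ has the marker property, then $\mmdim(X,d)=\mdim(X)$ for some distance
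$d$ compatible with the topology.
\end{theorem}

See \cite{GPW} for a recent counterpart for dynamical dimension.

\subsection*{The third problem}
\textit{Which systems are determined by their finite entropy factors?}

\begin{theorem}[{\cite[Theorem 1.3]{GLT}}]\label{thm:entropy}
A system with the marker property has mean dimension zero if and only if it is
isomorphic to an inverse limit of systems of finite topological entropy.
\end{theorem}

The proof of Theorem~\ref{thm:embedding} uses no earlier result on mean
dimension or towers. The other two theorems use one, the inequality
$\mdim\leq\mmdim$.

\subsection{Main ideas}

The proof of the embedding theorem in \cite{GLT} cuts each orbit into tiles,
writes a code for the orbit on each tile, and arranges that enough of the tiling
can be read back from the image. The difficulties are the small tiles and the
decoding. Our proof avoids both. It has three steps.

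\begin{enumerate}
\item \textit{Towers.} We find disjoint towers whose shape is a cube of side
$N$, and which cover all of $X$ after each is translated and enlarged to side
$N+1$. Thus there is no remainder to take care of.

\item \textit{Thin maps.} Let $s>\mdim(X)$. Using the towers and a partition of
unity, we approximate any map by a map $f$ for which the restriction of $I_f(x)$
to a large cube of side $R$ depends on at most $sR^k$ parameters.

\item \textit{Detecting one set.} By the Baire category theorem, it is enough to
perturb $f$ to a map $g$ such that $I_g(x)$ reveals whether $x$ lies in one small
open set $A$. Since $A$ is fixed before $f$ and is rarely visited, its visits
cost few parameters. We take much larger towers, of side $N$, and for each visit
to $A$ we add a generic pattern to $f$ on the tower responsible for that visit.
If a point of $A$ and a point outside $A$ had the same image, then one pattern,
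a vector with $DN^k$ coordinates, would be a function of the other patterns and
of about $2sN^k$ parameters. For $s<D/2$, generic patterns satisfy no such
relation.
\end{enumerate}

Several ingredients come from earlier work. Step (1) starts from the weighted
Voronoi diagrams of \cite[Section 4]{GLT} (see also \cite{Gut}) and from the
idea, used there, of contracting a cell towards its center. Niu \cite{Niu} built
cubical towers from those diagrams, and our lemma can be seen as an explicit form
of URPC. What shortens the argument is that we use only the classical
monotonicity of such diagrams, so that no tile, boundary or volume has to be
examined. Step (2) plays the role of \cite[Theorem 9.2]{Mey} and of the
low-dimensional codes derived from dynamical dimension in \cite{Shi,GL}.

The closest relative of step (3) is the ``localization up to a buffer'' of
Gutman and Liu \cite{GL}, which also separates a set from the complement of a
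neighborhood. There it is proved with polynomial perturbations, rank estimates
and semialgebraic geometry, and it prepares a second perturbation that separates
points inside the towers. Here the separation of $A$ is the whole proof, and the
rank estimate is the invertibility of one triangular matrix. Perturbation by
generic convolutions is used by Shi \cite{Shi} for $k=1$, together with a
matching argument. The reduction to small neighborhoods goes back to Jaworski
\cite{Jaw}, and the parameter count is of the kind used in \cite{SYC}.

For Theorems~\ref{thm:metric} and~\ref{thm:entropy} we keep the outlines of
\cite{Lin99,GLT}, with steps (1) and (2) in place of the tiling arguments. The
staircase construction of finite entropy factors follows ideas of Shub--Weiss
\cite{SW} and Lindenstrauss \cite{Lin95}.

\subsection{Open problems}

Two questions are left open by our method.
\begin{itemize}
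\item \textit{Is there an equally short argument for noncommutative groups?}
Step (1) uses the inner product of $\R^k$, and step (3) uses that a truncated
translation is nilpotent. So we do not recover the full generality of
\cite{Nar,GL}.
\item \textit{Can step \textup{(3)} be done without markers?} One would like to
assume only that the dynamical dimension is less than $D/2$, as in \cite{Shi}
for $k=1$. A bound on mean dimension alone is not sufficient, even for free
actions \cite{DL}.
\end{itemize}

\subsection{Organization of the paper}

Section~\ref{sec:review} fixes notation. Steps (1), (2) and (3) occupy
Sections~\ref{sec:towers}, \ref{sec:thin} and \ref{sec:embedding}, and together
they prove Theorem~\ref{thm:embedding}. Theorems~\ref{thm:metric} and
\ref{thm:entropy} are proved in Sections~\ref{sec:metric} and
\ref{sec:entropy}, which do not depend on Section~\ref{sec:embedding}.

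\section{Review of mean dimension}\label{sec:review}

We write $|\cdot|$ and $|\cdot|_\infty$ for the Euclidean and maximum norms on
$\Z^k$, and put $[N]=\{0,\dots,N-1\}^k$. A \textbf{cube of side $N$} is a
translate of $[N]$. Finite products of normed spaces carry the maximum norm, and
$C(X,K)$ carries the uniform distance.

Let $d$ be a distance on $X$, and set
$d_{[N]}(x,y)=\max_{n\in[N]}d(T^nx,T^ny)$. Let $\widim_\varepsilon(X,d)$ be the
least integer $m$ such that $X$ has a finite open cover by sets of diameter less
than $\varepsilon$ in which each point belongs to at most $m+1$ sets. (Passing
to nerves and to open stars shows that this agrees with the definition by
$\varepsilon$-embeddings into polyhedra used in \cite{GLT}.) The \textbf{mean
dimension} is
\[ \mdim(X)=\sup_{\varepsilon>0}\ \lim_{N\to\infty}
   \frac{\widim_\varepsilon(X,d_{[N]})}{N^k}. \]

We will use two elementary facts repeatedly. First, every open subset of $X$ has
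the form $\{\chi>0\}$ for a continuous $\chi:X\to[0,1]$. Second, an orbit visits
an $M$-separated set $A$ at most once in each cube of side $M$. Hence, for every
$x\in X$ and every cube $Q$ of side $R$,
\begin{equation}\label{eq:visits}
 \#\{u\in Q\mid T^ux\in A\}\leq\lceil R/M\rceil^k .
\end{equation}

\section{Towers without remainder}\label{sec:towers}

From now on $X$ is assumed to have the marker property.

\begin{lemma}\label{lem:towers}
For every $N\geq1$ there are a finite set $J\subset\Z^k$ and open sets
$V_j\subset X$ $(j\in J)$ such that
\begin{enumerate}
\item the sets $T^nV_j$ $(j\in J,\ n\in[N])$ are pairwise disjoint,
\item the sets $T^{j+n}V_j$ $(j\in J,\ n\in[N+1])$ cover $X$,
\item each $V_j$ is $2N$-separated.
\end{enumerate}
\end{lemma}

We will always write $V=\bigcup_{j\in J}V_j$. By (1), this union is disjoint and
$V$ is $N$-separated.

\begin{proof}
Let $U$ be an open $2kN^2$-separated set whose translates cover $X$, and write
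$U=\{\phi>0\}$ with $\phi:X\to[0,1]$ continuous. The function
\[ H(x)=\max_{m\in\Z^k}e^{-|m|^2}\phi(T^{-m}x) \]
is positive, and it is continuous as a uniform limit of finite maxima. For
$u\in\Z^k$ define the open set
\[ U_u=\{x\in X\mid e^{1-|u|^2}\phi(x)>H(T^ux)\}\subset U. \]
Informally, $x\in U_u$ means that $x$ is nearly the best marker for $T^ux$. The
sets $T^uU_u$ cover $X$: if the maximum defining $H(y)$ is attained at $u$, then
$T^{-u}y\in U_u$.

\begin{claim}\label{claim:monotone}
If $x\in U_u$ and $T^mx\in U_{u'}$, then $m\cdot(u-u')\leq|m|^2$.
\end{claim}

\begin{proof}
By the definitions,
\begin{align*}
 e^{1-|u|^2}\phi(x)&>H(T^ux)\geq e^{-|u-m|^2}\phi(T^mx),\\
 e^{1-|u'|^2}\phi(T^mx)&>H(T^{u'+m}x)\geq e^{-|u'+m|^2}\phi(x).
\end{align*}
Multiply these inequalities, cancel $\phi(x)\phi(T^mx)>0$ and take logarithms.
The result is $m\cdot(u-u')<|m|^2+1$, and both sides are integers.
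\end{proof}

We now group the vectors $u$ into cubes of side $N+1$, and place the groups on a
grid of step $N$. That is, for $j\in\Z^k$ we set
\[ V_j=T^{Nj}\Bigl(\bigcup_{u\in(N+1)j+[N+1]}U_u\Bigr). \]
Property (3) holds because $V_j\subset T^{Nj}U$. If $u=(N+1)j+n$ with
$n\in[N+1]$, then $T^uU_u\subset T^{j+n}V_j$. So by compactness (2) holds for
some finite set $J$.

To prove (1), suppose that $T^nV_j$ meets $T^{n'}V_{j'}$, where $n,n'\in[N]$,
and put $m=N(j-j')+n-n'$. Then there is a point $x$ with $x\in U_u$ and
$T^mx\in U_{u'}$, where $u-u'=(N+1)(j-j')+r$ and $|r|_\infty\leq N$. The vector
\[ z=N(u-u')-(N+1)m=Nr-(N+1)(n-n') \]
satisfies $|z|_\infty<2N^2$. By Claim~\ref{claim:monotone},
\[ |m|^2+m\cdot z=N\bigl(m\cdot(u-u')-|m|^2\bigr)\leq0, \]
so $|m|\leq|z|<2kN^2$. Since both $x$ and $T^mx$ lie in $U$, this forces $m=0$.
Hence $j=j'$ and $n=n'$.
\end{proof}

\section{Approximation by thin maps}\label{sec:thin}

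Let $K$ be a compact convex subset of a Banach space $\mathbb{B}$. For
$g\in C(X,K)$ we denote by $I_g(X)|_{[R]}$ the projection of $I_g(X)$ to
$K^{[R]}$.

\begin{definition}
Let $s>0$. The map $g$ is \textbf{$s$-thin} if there is $C\geq1$ such that, for
all large $R$, the set $I_g(X)|_{[R]}$ is covered by the images of at most
$C^{R^k}$ maps $[0,1]^{\lfloor sR^k\rfloor}\to\mathbb{B}^{[R]}$, each of which
is $C$-Lipschitz.
\end{definition}

The values of the two bounds involving $C$ matter only in
Section~\ref{sec:metric}. Elsewhere we just need finitely many Lipschitz maps.

\begin{proposition}\label{prop:thin}
If $s>\mdim(X)$, then the $s$-thin maps are dense in $C(X,K)$.
\end{proposition}

\begin{proof}
Let $f\in C(X,K)$ and $\delta>0$. Choose $\varepsilon>0$ such that
$d(x,y)<\varepsilon$ implies $\norm{f(x)-f(y)}<\delta$, and then $N$ such that
\[ w:=\widim_\varepsilon(X,d_{[N+1]})+1<sN^k. \]
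Take a finite cover of $X$ by nonempty open sets $O_i$ of $d_{[N+1]}$-diameter
less than $\varepsilon$, with each point in at most $w$ of them, and pick
$x_i\in O_i$. Take the sets $V_j$ of Lemma~\ref{lem:towers} and continuous
functions $\xi_{ij}:X\to[0,1]$ with $\{\xi_{ij}>0\}=V_j\cap T^{-j}O_i$. Define
\begin{equation}\label{eq:average}
 g(x)=\frac{\sum\xi_{ij}(T^{-j-n}x)\,f(T^nx_i)}{\sum\xi_{ij}(T^{-j-n}x)},
\end{equation}
where both sums run over all $i$, all $j\in J$ and all $n\in[N+1]$. By
Lemma~\ref{lem:towers}\,(2) the denominator is positive, so it is bounded below
by some $c>0$. If $\xi_{ij}(T^{-j-n}x)>0$, then $T^{-n}x\in O_i$, and hence
$d(x,T^nx_i)<\varepsilon$. Therefore $g\in C(X,K)$ and $\norm{f-g}<\delta$.

It remains to see that $g$ is $s$-thin. Put $\xi=(\xi_{ij}):X\to[0,1]^r$, and let
$b$ bound all the numbers $|j+n|_\infty$. Formula \eqref{eq:average} expresses
$g(x)$ as a function of $(\xi(T^ux))_{|u|_\infty\leq b}$. If we replace the
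denominator by its maximum with $c$, this function becomes defined and Lipschitz
for all values of the arguments in $[0,1]^r$. Consequently
\[ I_g(x)|_{[R]}=G_R\bigl(I_\xi(x)|_Q\bigr),\qquad Q=\{-b,\dots,R-1+b\}^k, \]
where $G_R:([0,1]^r)^Q\to\mathbb{B}^{[R]}$ is Lipschitz with a constant
independent of $R$.

The vector $\xi(y)$ vanishes unless $y\in V$, and it never has more than $w$
nonzero coordinates. By \eqref{eq:visits}, the number of nonzero coordinates of
$I_\xi(x)|_Q$ is at most $w\lceil(R+2b)/N\rceil^k$, which is less than $sR^k$
for large $R$. So $I_\xi(X)|_Q$ is covered by at most $2^{r(R+2b)^k}$ faces of
$([0,1]^r)^Q$ of dimension at most $sR^k$. The restrictions of $G_R$ to these
faces give the required maps.
\end{proof}

\section{The embedding theorem: proof of Theorem \ref{thm:embedding}}
\label{sec:embedding}

Assume $\mdim(X)<D/2$. We fix a number $s>\mdim(X)$ and a positive integer $M$
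such that
\begin{equation}\label{eq:sM}
 2s+\frac{2^{k+1}}{M^k}<D.
\end{equation}
The theorem follows from the next proposition.

\begin{proposition}\label{prop:detect}
Let $A\subset X$ be open and $M$-separated. Then the maps $g$ satisfying
$I_g(A)\cap I_g(X\setminus A)=\emptyset$ are dense in $C(X,[0,1]^D)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:embedding}]
By the marker property, $X$ is covered by open $M$-separated sets, so it has a
countable base of such sets. For members $A,B$ of this base with
$\overline B\subset A$, the set
\[ \{g\in C(X,[0,1]^D)\mid I_g(\overline B)\cap I_g(X\setminus A)=\emptyset\} \]
is open by compactness and dense by Proposition~\ref{prop:detect}. The
intersection of these countably many sets is a dense $G_\delta$, and it consists
exactly of the maps $g$ for which $I_g$ is injective.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:detect}]
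By Proposition~\ref{prop:thin}, applied to the cubes $K=[\eta,1-\eta]^D$, it is
enough to approximate an $s$-thin map $f:X\to(0,1)^D$. Choose $N\geq2$ so large
that $I_f(X)|_{[N]}$ is covered by finitely many Lipschitz images of
$[0,1]^{\lfloor sN^k\rfloor}$ and that
\begin{equation}\label{eq:count}
 2sN^k+2q+2<DN^k,\qquad\text{where } q=2^k\lceil(N+1)/M\rceil^k .
\end{equation}
This is possible by \eqref{eq:sM}. Take the sets $V_j$ of Lemma~\ref{lem:towers}
for this $N$. Put $\Lambda=J\times[N+1]$, and for $\lambda=(j,n)\in\Lambda$
choose a continuous function $\chi_\lambda:X\to[0,1]$ with
\[ \{\chi_\lambda>0\}=V_j\cap T^{-j-n}A. \]
Let $W=(\R^D)^{[N]}$ be the space of patterns. For
$a=(a_\lambda)_{\lambda\in\Lambda}\in W^\Lambda$ define
\[ g_a(x)=f(x)+\sum_{\lambda\in\Lambda}\sum_{m\in[N]}
   \chi_\lambda(T^{-m}x)\,a_\lambda(m). \]
If $a$ is small, then $g_a$ is close to $f$ and takes values in $[0,1]^D$. Call
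$a$ \textit{bad} if $I_{g_a}(A)$ meets $I_{g_a}(X\setminus A)$. It suffices to
prove that the bad vectors form a Lebesgue null set in $W^\Lambda$.

For $v\in\Z^k$ let $\tau_v:W\to W$ be the truncated translation:
$(\tau_v\omega)(t)=\omega(t-v)$ if $t-v\in[N]$, and $(\tau_v\omega)(t)=0$
otherwise. Then $\tau_0$ is the identity and $\tau_v$ is nilpotent for $v\neq0$.
For every $x\in X$,
\begin{equation}\label{eq:window}
 I_{g_a}(x)|_{[N]}=I_f(x)|_{[N]}+\sum_{\lambda\in\Lambda}\
 \sum_{|v|_\infty<N}\chi_\lambda(T^vx)\,\tau_va_\lambda .
\end{equation}
The coefficients $\chi_\lambda(T^vx)$ in this sum have two properties.
\begin{enumerate}[label=(\roman*)]
\item \textit{At most $q$ of them are nonzero.} Indeed, by \eqref{eq:visits} at
most $2^k$ values of $v$ satisfy $T^vx\in V$. Each of these determines the index
$j$ with $T^vx\in V_j$. By \eqref{eq:visits} again, at most
$\lceil(N+1)/M\rceil^k$ values of $n\in[N+1]$ then satisfy $T^{v+j+n}x\in A$.
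\item \textit{For each $\lambda$, at most one of them is nonzero.} This is
because each $V_j$ is $2N$-separated.
\end{enumerate}

Suppose $a$ is bad, say $I_{g_a}(x_0)=I_{g_a}(y_0)$ with $x_0\in A$ and
$y_0\notin A$. By Lemma~\ref{lem:towers}\,(2) there is $\lambda=(j,n)$ such that
$x:=T^{-j-n}x_0$ lies in $V_j$. Put $y=T^{-j-n}y_0$. Then
\[ I_{g_a}(x)=I_{g_a}(y),\qquad \chi_\lambda(x)>0,\qquad \chi_\lambda(y)=0. \]
By (ii), the pattern $a_\lambda$ enters \eqref{eq:window} for $x$ only through a
term $c\,a_\lambda$ with $c>0$. It enters \eqref{eq:window} for $y$ only through
a term $c'\tau_va_\lambda$ with $v\neq0$, where $c'$ may be zero. The operator
$c\tau_0-c'\tau_v$ is invertible, since $\tau_v$ is nilpotent. Equating the two
expressions and using (i), we get
\begin{equation}\label{eq:relation}
 a_\lambda=(c\tau_0-c'\tau_v)^{-1}\Bigl(\Psi(z)-\Psi'(z')
   +\sum_{i=1}^{2q}c_i\,\tau_{v_i}a_{\lambda_i}\Bigr).
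\end{equation}
Here $c_i\in\R$, $|v_i|_\infty<N$ and $\lambda_i\neq\lambda$, and we have written
$I_f(y)|_{[N]}=\Psi(z)$ and $I_f(x)|_{[N]}=\Psi'(z')$, with $\Psi,\Psi'$ from our
finite list of Lipschitz maps and $z,z'\in[0,1]^{\lfloor sN^k\rfloor}$.

There are finitely many choices of $\lambda,v,\lambda_i,v_i,\Psi,\Psi'$. For each
choice, \eqref{eq:relation} expresses $a$ as a locally Lipschitz function of the
variables
\[ (a_\mu)_{\mu\neq\lambda},\quad z,\ z',\quad c>0,\ c',\quad c_1,\dots,c_{2q}. \]
By \eqref{eq:count} the number of real variables is at most
\[ (\dim W^\Lambda-DN^k)+2sN^k+2+2q<\dim W^\Lambda . \]
A locally Lipschitz image of a subset of a Euclidean space of smaller dimension
is null. Hence the bad vectors form a null set.
\end{proof}

\begin{remark}\label{rem:symbolic}
Theorem~1.6 of \cite{GLT} states that $X$ embeds into $([0,1]^D)^{\Z^k}$ if
$\mdim(X)<D/2$ and $X$ factors onto a subshift with a finite alphabet on which
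$\Z^k$ acts freely. Such an $X$ has the marker property, by the usual greedy
construction. Given $L$, pull back from the subshift a finite cover by clopen
$L$-separated sets $C_1,\dots,C_p$. Put $U_1=C_1$ and
$U_{i+1}=U_i\cup\bigl(C_{i+1}\setminus\bigcup_{|n|_\infty<L}T^nU_i\bigr)$. Then
$U_p$ is clopen and $L$-separated, and its translates cover $X$. So
Theorem~\ref{thm:embedding} applies.
\end{remark}

\section{Metric mean dimension: proof of Theorem \ref{thm:metric}}
\label{sec:metric}

For a compact metric space $(Y,d)$, let $\mathcal N(Y,\varepsilon,d)$ be the
least number of sets of diameter less than $\varepsilon$ that cover $Y$. The
number is the same if the sets are required to be open. For a system, put
\begin{gather*}
 S(X,\varepsilon,d)=\lim_{R\to\infty}
   \frac{\log\mathcal N(X,\varepsilon,d_{[R]})}{R^k},\\
 h_{\mathrm{top}}(X)=\sup_{\varepsilon>0}S(X,\varepsilon,d),\qquad
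 \mmdim(X,d)=\liminf_{\varepsilon\to0}
   \frac{S(X,\varepsilon,d)}{|\log\varepsilon|}.
\end{gather*}
We use the following result of Lindenstrauss and Weiss
\cite[Theorem 4.2]{LW}; see \cite{Li} for a treatment of general acting groups.

\begin{theorem}\label{thm:LW}
Every $\Z^k$-system $Y$ satisfies $\mdim(Y)\leq\mmdim(Y,d)$ for every compatible
distance $d$.
\end{theorem}

Let $K$ be a compact convex subset of a Banach space. For $f\in C(X,K)$ set
\[ S(f,\varepsilon)=\inf_{R\geq1}
   \frac{\log\mathcal N(I_f(X)|_{[R]},\varepsilon,\norm{\cdot})}{R^k}. \]
Covering large cubes by small ones shows that this infimum is also the limit as
$R\to\infty$. Give $K^{\Z^k}$ the distance
$\rho(\omega,\omega')=\max_n2^{-|n|}\norm{\omega_n-\omega'_n}$. If $b$ is a
positive integer with $2^{-b}\diam K<\varepsilon$, then a set whose projection to
the cube $\{-b,\dots,R-1+b\}^k$ has diameter less than $\varepsilon$ also has
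$\rho_{[R]}$-diameter less than $\varepsilon$. Hence
\begin{equation}\label{eq:compare}
 S(I_f(X),\varepsilon,\rho)\leq S(f,\varepsilon).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:metric}]
By Theorem~\ref{thm:LW} we may assume $\mdim(X)<\infty$, and we only need a
distance $d$ with $\mmdim(X,d)\leq\mdim(X)$. Let
$K=\prod_{i\geq1}[0,1/i]\subset\ell^2$. For $m\geq1$ let $\mathcal G_m$ be the
set of $f\in C(X,K)$ such that
\[ S(f,\varepsilon)<\bigl(\mdim(X)+\tfrac1m\bigr)|\log\varepsilon|
   \quad\text{for some }0<\varepsilon<\tfrac1m. \]
This set is open, because a slight enlargement of a cover of $I_f(X)|_{[R]}$
covers $I_g(X)|_{[R]}$ for all $g$ near $f$. If $g$ is $s$-thin with constant
$C$, we cut $[0,1]^{\lfloor sR^k\rfloor}$ into cubes of diameter less than
$\varepsilon/C$ and obtain
\[ S(g,\varepsilon)\leq\log C+s\log(1+C/\varepsilon). \]
So $\mathcal G_m$ contains every $s$-thin map with $s=\mdim(X)+1/(2m)$, and it
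is dense by Proposition~\ref{prop:thin}.

For members $A,B$ of a countable base with $\overline B\subset A$, the condition
$f(\overline B)\cap f(X\setminus A)=\emptyset$ is open. It is also dense, since
we can replace a remote coordinate of $f$ by a multiple of a Urysohn function.
By the Baire category theorem there is an injective
$f\in\bigcap_m\mathcal G_m$. The distance $d(x,y)=\rho(I_f(x),I_f(y))$ is
compatible with the topology, and \eqref{eq:compare} gives
$\mmdim(X,d)\leq\mdim(X)$.
\end{proof}

\section{Finite entropy factors: proof of Theorem \ref{thm:entropy}}
\label{sec:entropy}

The theorem follows from the next proposition.

\begin{proposition}\label{prop:staircase}
Suppose $\mdim(X)=0$, and let $F_0,F_1\subset X$ be disjoint closed sets. Then
there is a continuous $h:X\to[0,1]$ with $h=0$ on $F_0$, $h=1$ on $F_1$ and
$h_{\mathrm{top}}(I_h(X))\leq\log16$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
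Suppose $\mdim(X)=0$. Applying the proposition to the pairs
$(\overline B,X\setminus A)$ from a countable base, we get functions
$f_1,f_2,\dots$ that separate points, with every $I_{f_i}(X)$ of finite entropy.
The factors $X_n=(I_{f_1},\dots,I_{f_n})(X)$ have finite entropy, and their
inverse limit is $X$.

Conversely, let $X$ be the inverse limit of finite entropy systems $X_n$. By
Theorem~\ref{thm:LW}, $\mdim(X_n)=0$. Given $\varepsilon>0$, there are $n$ and
$\delta>0$ such that two points of $X$ are $\varepsilon/2$-close whenever their
images in $X_n$ are $\delta$-close. Pulling back covers gives
$\widim_\varepsilon(X,d_{[R]})\leq\widim_\delta(X_n,d_{[R]})$ for all $R$. So
$\mdim(X)=0$.
\end{proof}

The \textbf{orbit capacity} of $E\subset X$ is
\[ \ocap(E)=\limsup_{R\to\infty}\frac1{R^k}\sup_{x\in X}
   \#\{u\in[R]\mid T^ux\in E\}. \]
We need one lemma, which is a form of the small boundary property.

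\begin{lemma}\label{lem:step}
Suppose $\mdim(X)=0$. Let $F_0,F_1\subset X$ be disjoint closed sets and let
$0<\gamma<1$. Then there is a continuous $\psi:X\to[0,1]$ with $\psi=0$ on $F_0$,
$\psi=1$ on $F_1$ and $\ocap(\{0<\psi<1\})<\gamma$.
\end{lemma}

\begin{proof}
Put $s=\gamma/2$. By Proposition~\ref{prop:thin} there is an $s$-thin map
$f:X\to[-1,1]$ with $f<-1/2$ on $F_0$ and $f>1/2$ on $F_1$. Choose $N$ so large
that $I_f(X)|_{[N]}$ is covered by finitely many Lipschitz images of
$[0,1]^{\lfloor sN^k\rfloor}$ and that $(1-s)N^k/(N+1)^k>1-\gamma$.

For every $P\subset[N]$ with $\#P>sN^k$, the set $I_f(X)|_P$ is compact and null
in $\R^P$. So we can choose $a\in\R^{[N]}$ with $\norm{a}<1/4$ such that
$-a|_P\notin I_f(X)|_P$ for all these $P$. By compactness there is $0<\eta<1/4$
such that, for every $x$, at most $sN^k$ coordinates of $I_f(x)|_{[N]}+a$ lie in
$[-\eta,\eta]$.

Take the sets $V_j$ of Lemma~\ref{lem:towers}. By compactness, property (2)
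persists for suitable closed sets $V_j'\subset V_j$. Let $\chi:X\to[0,1]$ be
continuous, equal to $1$ on $V'=\bigcup_jV'_j$ and equal to $0$ outside $V$. Put
\[ g(x)=f(x)+\sum_{m\in[N]}\chi(T^{-m}x)\,a(m),\qquad
   \psi=\min\bigl(1,\max(0,g/\eta)\bigr). \]
Since $V$ is $N$-separated, $\norm{g-f}<1/4$, so $\psi$ has the required values
on $F_0$ and $F_1$. For the same reason $I_g(x)|_{[N]}=I_f(x)|_{[N]}+a$ when
$x\in V'$.

Fix $x\in X$. Every $u\in\Z^k$ can be written as $v+j+n$ with $T^vx\in V_j'$ and
$n\in[N+1]$. Each $v$ serves at most $(N+1)^k$ values of $u$, all within a
bounded distance of $v$. So $[R]$ contains at least $R^k/(N+1)^k-O(R^{k-1})$
cubes $v+[N]$ with $T^vx\in V'$, uniformly in $x$. These cubes are disjoint, and
each contains at least $(1-s)N^k$ points $u$ with $|g(T^ux)|>\eta$, hence with
$\psi(T^ux)\in\{0,1\}$. Therefore
$\ocap(\{0<\psi<1\})\leq1-(1-s)N^k/(N+1)^k<\gamma$.
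\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:staircase}]
Using Lemma~\ref{lem:step}, we choose continuous functions
$\psi_\sigma:X\to[0,1]$ indexed by the finite binary words $\sigma$. For the
empty word we require the values $0$ on $F_0$ and $1$ on $F_1$. Given
$\psi_\sigma$, we require
\begin{align*}
 \psi_{\sigma0}&=0\text{ on }\{\psi_\sigma=0\}, &
 \psi_{\sigma0}&=1\text{ on }\{\psi_\sigma\geq1/2\},\\
 \psi_{\sigma1}&=0\text{ on }\{\psi_\sigma\leq1/2\}, &
 \psi_{\sigma1}&=1\text{ on }\{\psi_\sigma=1\}.
\end{align*}
We also arrange that the sets $E_\sigma=\{0<\psi_\sigma<1\}$ satisfy
$\sum_\sigma\ocap(E_\sigma)<1$.

The sets $E_{\sigma0}$ and $E_{\sigma1}$ are disjoint subsets of $E_\sigma$, and
$\psi_{\sigma0}=\psi_{\sigma1}=\psi_\sigma$ outside $E_\sigma$. Let $E^l$ be the
disjoint union of the $E_\sigma$ over the words of length $l$, and let $h_l$ be
the average of the $2^l$ corresponding functions $\psi_\sigma$. The sets $E^l$
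decrease, $\norm{h_{l+1}-h_l}\leq2^{-l}$, and $h_{l+1}=h_l$ outside $E^l$. So
$h=\lim h_l$ is continuous, and outside $E^l$ we have $h=h_l\in2^{-l}\Z$. In
particular $h=0$ on $F_0$ and $h=1$ on $F_1$.

To bound the entropy, fix $l$ and let $p(x)$ be the number of indices
$0\leq i<l$ with $x\in E^i$. If $p(x)<l$, then $x\notin E^{p(x)}$ and so
$h(x)\in2^{-p(x)}\Z$. Thus in all cases there is
$t(x)\in2^{-p(x)}\Z\cap[0,1]$ with $|h(x)-t(x)|\leq2^{-l}$. For large $R$, the
bound on the orbit capacities gives $\sum_{u\in[R]}p(T^ux)\leq R^k$ for all $x$.
Each value $p$ allows at most $2^{p+1}$ values of $t$. So the number of arrays
$(p(T^ux),t(T^ux))_{u\in[R]}$ that occur is at most
\[ \sum_{(p_u)_{u\in[R]}}4^{R^k-\sum_up_u}\prod_{u\in[R]}2^{p_u+1}
   =4^{R^k}\Bigl(\sum_{p\geq0}2^{1-p}\Bigr)^{R^k}=16^{R^k}, \]
where the first sum is over all arrays of nonnegative integers. Each array that
occurs determines $I_h(x)|_{[R]}$ up to an error of $2^{-l}$. Hence
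$S(h,\varepsilon)\leq\log16$ for $\varepsilon>2^{1-l}$. Since $l$ is arbitrary,
\eqref{eq:compare} gives $h_{\mathrm{top}}(I_h(X))\leq\log16$.
\end{proof}

\end{document}
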